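\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\X}{\mathbf X}
\newcommand{\I}{\mathbf I}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bG}{\mathbf\Gamma}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\F}{\mathcal F}
\newcommand{\vep}{\varepsilon}
\newcommand{\op}{o_{\P}}
\newcommand{\Op}{O_{\P}}
\newcommand{\cid}{\stackrel{d}{\rightarrow}}
\newcommand{\cip}{\stackrel{\P}{\rightarrow}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

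\begin{document}
\title[Log determinant under heavy tails and arbitrary correlation]{Log determinant of large correlation matrices under heavy tails and arbitrary population correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotic distribution of the logarithmic determinant of the sample correlation matrix $\bR_\A$ of the data $\A\X$. Here $\X$ is a $p\times n$ matrix of i.i.d.\ standardized entries with non-constant modulus, $p/n\to\gamma\in(0,1)$, and $\bG=\A\A^\top$ is any invertible correlation matrix. If $x^3\P(|X_{11}|>x)\to0$, then, in Kolmogorov distance and uniformly in $\A$, the variable $\log\det\bR_\A$ behaves like an explicit normal variable plus an independent copy of
$$\sum_{k,j}\Big\{\log\big(1+X_{kj}^2/n\big)-\sum_i\log\big(1+A_{ik}^2X_{kj}^2/n\big)\Big\}.$$
We need neither symmetry nor any bound on the eigenvalues of $\bG$. Up to a shift, the same holds for regularly varying tails of index in $(2,3]$, unless $\A$ is close to a signed permutation matrix. We obtain normal limits on new scales, stable limits, and the exact amount of dependence at which the classical logarithmic law breaks down. Finally, for $\A=\bG^{1/2}$ we construct a data-driven correction that restores this law for every $\bG$ under a finite third moment. It yields asymptotically distribution-free confidence intervals for $\log\det\bG$.
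\end{abstract}
\keywords{sample correlation matrix, logarithmic determinant, heavy tails, dependent data, stable law, confidence interval}
\subjclass{Primary 60B20; Secondary 60F05, 60G70, 62H15}
\maketitle

\section{Introduction}

The determinant of a sample correlation matrix has two classical uses. It is the Gaussian likelihood ratio statistic for independence, and its logarithm estimates $\log\det\bG$, a standard measure of the total dependence in a population with correlation matrix $\bG$. The size of the test depends only on the null distribution. Its power, and every confidence statement about $\log\det\bG$, depend on the distribution for general $\bG$.

The null case is well studied. Let $\bR$ be the sample correlation matrix of a $p\times n$ matrix whose entries are i.i.d.\ copies of a standardized variable $\xi$, and let $p/n\to\gamma\in(0,1)$. The \emph{logarithmic law} states that $(\log\det\bR-\mu_n)/\sigma_0\cid N(0,1)$, where
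\begin{equation}\label{eq:null}
\mu_n=\big(p-n+\tfrac12\big)\log\big(1-\tfrac pn\big)-p+\tfrac pn,\qquad \sigma_0^2=-2\log\big(1-\tfrac pn\big)-2\tfrac pn .
\end{equation}
For $\E\xi^4<\infty$ it follows from Gao, Han, Pan and Yang \cite{GHPY}. Heiny and Parolya \cite{HP} discovered that it survives an infinite fourth moment: it holds if $\xi$ is symmetric and regularly varying with index $\alpha\in(3,4)$. Within the class of regularly varying laws, Li, Pan, Xie and Zhou \cite{LPXZ} showed that $x^3\P(|\xi|>x)\to0$ is necessary and sufficient for the universal central limit theorem (CLT) for linear spectral statistics of $\bR$. Li, Liu, Xie and Zhou \cite{LLXZ} proved the logarithmic law under this condition, without symmetry and up to $p=n$. For $\tr\bR^2$ under heavy tails see \cite{CPW,HHS}.

For dependent coordinates the available results require light tails. Jiang \cite{Jiang} treated Gaussian data with $\lambda_{\min}(\bG)>1/2$, and Zhao \cite{Zhao} recently covered Gaussian data with any invertible $\bG$. Parolya, Heiny and Kurowicka \cite{PHK} allowed non-Gaussian data with $\E\xi^4<\infty$ and bounded spectrum; see also \cite{YZZ}. At the end of \cite[Section 2]{HP}, Heiny and Parolya ask how the limit depends on $\bG$ when the fourth moment is infinite.

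In this paper we answer that question. Theorem \ref{thm:main} covers every $\bG$ under the tail condition of \cite{LLXZ}, without regular variation. It also covers tail indices in $(2,3]$ whenever the dependence does not vanish asymptotically. The theorem shows that the robustness found in \cite{HP} is a property of the null hypothesis and of a neighbourhood that we determine exactly. For an autoregressive population, for instance, the fluctuations have order $n^{1-\alpha/4+o(1)}$ for all $\alpha\in(2,4)$. This is the scale that Benaych-Georges and Maltsev \cite{BGM} found for Wigner matrices, where there is no self-normalization. The extra term can, however, be estimated from the sample. Theorem \ref{thm:pivot} removes it and produces a pivot for $\log\det\bG$.

As in \cite{PHK}, we separate the determinant of the sample covariance matrix from its diagonal. The main new step is an approximation of the diagonal part by a quadratic form plus a sum of independent variables, valid for all $\A$. For the remaining part we use Girko's method of perpendiculars \cite{Girko}, with the splitting of quadratic forms used in \cite{BPZ,HP}. Asymptotic independence is obtained by a conditioning argument in the spirit of \cite{Jak}.

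The results are stated in Section \ref{sec:main}. Section \ref{sec:diag} treats the diagonal part. The main theorem and its corollaries are proved in Section \ref{sec:proof}, and the corrected law in Section \ref{sec:pivot}. Standard tools are collected in the appendix.

\section{Main results}\label{sec:main}

Let $\X=(\x_1,\dots,\x_n)=(X_{kj})$ be a $p\times n$ matrix of i.i.d.\ copies of a variable $\xi$ whose law does not depend on $n$. We always assume
\begin{equation}\label{eq:standing}
\E\xi=0,\qquad \E\xi^2=1,\qquad \P(\xi^2=1)<1,\qquad p/n\to\gamma\in(0,1).
\end{equation}
Let $\A=\A_n$ be a deterministic invertible $p\times p$ matrix whose rows $a_1^\top,\dots,a_p^\top$ have length one. The observations $\y_j=\A\x_j$ have correlation matrix $\bG=\A\A^\top$. With $\bS=n^{-1}\X\X^\top$, their sample correlation matrix is
$$\bR_\A=\{\diag(\A\bS\A^\top)\}^{-1/2}\,\A\bS\A^\top\,\{\diag(\A\bS\A^\top)\}^{-1/2},\qquad \bR=\bR_\I .$$
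Normalizing the rows is no restriction, because correlations are scale invariant. The data $\mathbf\Sigma^{1/2}\X$ correspond to $\A=\{\diag\mathbf\Sigma\}^{-1/2}\mathbf\Sigma^{1/2}$, which in general differs from $\bG^{1/2}$. All statistics below are well defined with probability tending to one, by Lemma \ref{lem:tik}.

Put $\B=\A^\top\A$ and $d_k=B_{kk}$, and define
\begin{gather*}
\sigma_\A^2=\sigma_0^2+\frac2n\sum_{k\ne l}B_{kl}^2,\qquad D_\A=p-\sum_{i,k}A_{ik}^4,\\
h_k(t)=\log(1+t)-\sum_{i=1}^p\log(1+A_{ik}^2t),\qquad J_\A=\sum_{k=1}^p\sum_{j=1}^nh_k(X_{kj}^2/n).
\end{gather*}
We study
$$L_\A=\log\det\bR_\A-\log\det\bG-\mu_n .$$
We write $d_K$ for the Kolmogorov distance and $\mathcal N$ for a standard normal variable independent of $\X$. We call $\xi$ regularly varying with index $\alpha$ if $x^\alpha\P(|\xi|>x)$ is slowly varying.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:standing}.

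\textup{(i)} If $x^3\P(|\xi|>x)\to0$ as $x\to\infty$, then
$$\sup_{\A}\ d_K\Big(L_\A,\ \frac{3D_\A}{2n}+\sigma_\A\mathcal N+J_\A\Big)\to0,\qquad n\to\infty,$$
where the supremum is over all invertible $p\times p$ matrices with rows of length one.

\textup{(ii)} Let $\xi$ be regularly varying with index $\alpha\in(2,3]$, and suppose that
\begin{equation}\label{eq:dep}
\limsup_{n\to\infty}\frac1p\sum_{k=1}^p\max_iA_{ik}^2<1 .
\end{equation}
Then there are constants $b_n=O\big(1+n^3\P(|\xi|>\sqrt n)^2\big)$ such that
$$d_K\Big(L_\A,\ b_n+\frac{3D_\A}{2n}+\sigma_\A\mathcal N+J_\A\Big)\to0 .$$
If $\alpha>8/3$, one can take $b_n=0$.
\end{theorem}

Since $d_K$ is invariant under affine maps, the theorem reduces every question about limit laws, under any normalization, to one about sums of independent variables. For $\A=\I$ we have $h_k\equiv0$ and $D_\A=0$, so (i) is the logarithmic law. Condition \eqref{eq:dep} says that no subsequence of $\A$ comes within Frobenius distance $o(\sqrt p)$ of the signed permutation matrices. It holds whenever the spectral distribution of $\bG$ has a limit other than $\delta_1$. For regularly varying tails with $\alpha>2$, the theorem thus leaves out only the case in which $\alpha\le3$ and the coordinates are nearly independent in this sense.

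Random signs have to be excluded in \eqref{eq:standing}. Indeed, let $\xi=\pm1$, and let half of the rows of $\A$ be very close to each of $(e_1\pm e_2)/\sqrt2$. Then $L_\A$ contains the term $-\frac p2\log(1-S_{12}^2)$, which has a scaled $\chi^2$ limit.

In the next three corollaries $\xi$ is regularly varying with index $\alpha\in(2,4)$. We put $\pi_n=\P(|\xi|>\sqrt n)$ and $e_n=b_n+\E J_\A$, with $b_n=0$ for $\alpha>8/3$.

\begin{corollary}[Short-range dependence]\label{cor:short}
If \eqref{eq:dep} holds and $\max_k\sum_i|A_{ik}|=O(1)$, then $(L_\A-e_n)/v_n\cid N(0,1)$, where
$$v_n^2=n\pi_n\sum_{k=1}^p\frac\alpha2\int_0^\infty h_k(t)^2\,t^{-1-\alpha/2}\,\mathrm dt\ \asymp\ n^2\pi_n=n^{2-\alpha/2+o(1)} .$$
\end{corollary}

An example is the Cholesky factor of $\bG=(\rho^{|i-k|})$ with $0<|\rho|<1$. For the next result choose $q_N$ with $N\P(\xi^2>q_N)\to1$. Let $\mathcal S$ be the $\alpha/2$-stable limit of $q_N^{-1}\sum_{j\le N}(\xi_j^2-1)$, where the $\xi_j$ are i.i.d.\ copies of $\xi$.

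\begin{corollary}[Equicorrelation]\label{cor:equi}
Let $\A=\bG^{1/2}$ and $\Gamma_{ik}=\rho\in(0,1)$ for $i\neq k$. Then
$$\frac{L_\A-e_n}{\sqrt n}\cid N(0,2\rho^2\gamma^2)\quad\text{if }\alpha>\tfrac83,\qquad\qquad \frac{L_\A-e_n}{q_{np}/n}\cid-\rho\,\mathcal S\quad\text{if }\alpha<\tfrac83 .$$
\end{corollary}

We call $\A$ \emph{balanced} if $d_k=1$ for all $k$. The matrix $\bG^{1/2}$ is balanced for every $\bG$, and so is every orthogonal matrix. For balanced $\A$ we have $\sigma_\A^2=\sigma_0^2+\frac2n\tr(\bG-\I)^2$, the variance found in \cite{Jiang,PHK,Zhao}.

\begin{corollary}[Range of the classical law]\label{cor:sharp}
Let $\alpha\in(3,4)$, let $\A$ be balanced and let $\tr\bG^2=O(p)$. Then $L_\A/\sigma_\A\cid N(0,1)$ if and only if $n\pi_nD_\A\to0$. If $n\pi_nD_\A\to\infty$, then $L_\A\cip-\infty$. For $\A=\bG^{1/2}$ with $\|\bG\|=O(1)$, one may replace $D_\A$ by $\tr(\bG-\I)^2$.
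\end{corollary}

In particular, the likelihood ratio test can reject with probability tending to one although $\bG=\I$. This happens for rotations $\A$ with $n\pi_nD_\A\to\infty$.

We now remove the term $J_\A$. Fix an integer $\kappa$ with $\kappa>1/(1-\gamma)$ and split $\{1,\dots,n\}$ into $\kappa$ blocks whose sizes differ by at most one. For $j$ in a block $I$, let $m=n-|I|$ and
$$\widehat{\mathbf\Sigma}_I=\frac1m\sum_{l\notin I}\y_l\y_l^\top,\qquad
\hat u_j=\frac{(1-p/m)\,\y_j^\top\widehat{\mathbf\Sigma}_I^{-1}\y_j-p}{n},\qquad
\hat w_{ij}=\frac{y_{ij}^2}{n\,(\widehat{\mathbf\Sigma}_I)_{ii}} .$$
With $\varphi(x)=x-\log(1+x)$, our estimator of $\log\det\bG$ is
$$\hat\theta_n=\log\det\bR_\A-\mu_n+\sum_j\varphi(\hat u_j)-\sum_{i,j}\varphi(\hat w_{ij})-\frac{p^2}{n(n-n/\kappa-p)}+\frac p{2n}.$$
To estimate its variance, fix one block $I$. Let $\widehat{\mathbf\Sigma}'$ and $\widehat{\mathbf\Sigma}''$ be the averages of $\y_l\y_l^\top$ over the two halves of $I$, let $\widehat\Delta=\{\diag\widehat{\mathbf\Sigma}_I\}^{-1}$, and put
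$$\hat v=\tr\big(\widehat\Delta\widehat{\mathbf\Sigma}'\widehat\Delta\widehat{\mathbf\Sigma}''\big),\qquad \hat\sigma_n^2=\sigma_0^2+\tfrac2n(\hat v-p)_+ .$$
Both $\hat\theta_n$ and $\hat\sigma_n$ are unchanged if the coordinates of the data are rescaled.

\begin{theorem}\label{thm:pivot}
Assume \eqref{eq:standing} and $\E|\xi|^3<\infty$. Then
$$\sup_{\A\ \mathrm{balanced}}d_K\Big(\frac{\hat\theta_n-\log\det\bG}{\hat\sigma_n},\ \mathcal N\Big)\to0,\qquad n\to\infty .$$
\end{theorem}

In the model $\y_j=\bG^{1/2}\x_j$, the interval $\hat\theta_n\pm z\hat\sigma_n$ therefore has asymptotic coverage $\P(|\mathcal N|\le z)$, uniformly over all invertible $\bG$. No knowledge of the law of $\xi$ is needed. The theorem also gives a test of $\bG=\I$ that has the correct asymptotic size for every rotation $\A$.

\section{Diagonal part: An additive approximation}\label{sec:diag}

It suffices to prove all statements along an arbitrary sequence $\A_n$. Constants $c,C>0$ may change from line to line and do not depend on $n$ or $\A$. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_q$ for the spectral, Frobenius and $L^q$ norms. Set
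\begin{gather*}
t=\xi^2/n,\qquad t_{kj}=X_{kj}^2/n,\qquad w_{ij}=(a_i^\top\x_j)^2/n,\qquad T_i=a_i^\top\bS a_i=\sum_jw_{ij},\\
\psi(x)=\min(|x|,x^2),\qquad \vep=\vep_n=n\E\psi(t),\qquad \tau^2=1+n^{-1}\tr\bG^2 .
\end{gather*}
We have $\psi(x)^2=\psi(x^2)$, $\psi(x+y)\le4\psi(x)+4\psi(y)$, and $\psi(x)\le|x|^q$ for $1\le q\le2$. Always $\vep\to0$ and $\vep\ge c/n$. If $x^3\P(|\xi|>x)\to0$, then $\vep=o(n^{-1/2})$ by dominated convergence. If $\xi$ is regularly varying with index in $(2,4)$, then $\vep\asymp n\pi_n$ by Karamata's theorem \cite{BGT}. Since $\sum_kd_k=p$ and $\|\B\|_F=\|\bG\|_F$,
\begin{equation}\label{eq:d}
d_k\le\|\bG\|\le\sqrt n\,\tau,\qquad \sum_kd_k^2\le\tr\bG^2\le\min(p\|\bG\|,n\tau^2),\qquad \sum_kd_k^{3/2}\le n\tau .
\end{equation}
For real $c_1,\dots,c_p$ we will use
\begin{equation}\label{eq:frob}
\|\A^\top\diag(c_i)\A\|_F^2=\sum_{i,l}c_ic_l\Gamma_{il}^2\le\sum_{i,l}c_i^2\Gamma_{il}^2 .
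\end{equation}

By Lemma \ref{lem:tik} we can fix $c_0\in(0,(1-\gamma)/2)$ such that $\lambda_{\min}(\bS)\ge c_0$ with probability $1-O(e^{-cn})$, even after one or two columns of $\X$, or one block of columns, are set to zero. From now on we modify $\varphi$ on $(-\infty,c_0-1)$ so that it is smooth on $\mathbb R$ with bounded derivatives of orders one to four. With probability tending to one, this changes none of our statistics. Note that $\varphi\asymp\psi$ on $[0,\infty)$, and that $\log^2T+(1/T-1)^2\le C\psi(T-1)$ for $T\ge c_0$.

\begin{lemma}\label{lem:taylor}
Let $f(0)=f'(0)=0$ and $|f''|,|f'''|,|f^{(4)}|\le C$. Then
$$f(v+b)=f(v)+f(b)+f'(v)b+f'(b)v-f''(0)vb+r(v,b),\qquad |r(v,b)|\le C\psi(v)\psi(b).$$
\end{lemma}
\begin{proof}
The function $r$ vanishes on both axes, and so does $\partial_v\partial_br=f''(v+b)-f''(v)-f''(b)+f''(0)$. The derivative bounds give $|\partial_v\partial_br|\le C\min(1,|v|)\min(1,|b|)$. Now integrate.
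\end{proof}

The lemma applies to $\varphi$. It also applies to $f(y)=\varphi(y^2/T)$, uniformly in $T\ge c_0$. For these latter functions $|f''(y)|\le C\min(1,y^2)$, and hence $|f'|\le C\psi$.

\begin{lemma}\label{lem:mom}
Let $w=(a^\top\x_1)^2/n$. The following hold uniformly in unit vectors $a=(a(k))_k$.

\textup{(a)} $\E\varphi(w)=\sum_k\E\varphi(a(k)^2t)+\frac3{2n^2}\big(1-\sum_ka(k)^4\big)+o(n^{-2})$.

\textup{(b)} $\E\psi(w)\le C\vep/n$ and $\E\psi(a^\top\bS a-1)\le C\vep$.

\textup{(c)} The quantity $\delta=n^{-1}+\sup_a\E|a^\top\bS a-1|$ satisfies $\delta\le C\sqrt\vep$. If $x^3\P(|\xi|>x)\to0$, then $\delta=o(n^{-1/3})$. If $\E|\xi|^3<\infty$, then $\E w^{3/2}\le Cn^{-3/2}$ and $\|a^\top\bS a-1\|_{3/2}\le Cn^{-1/3}$.

\textup{(d)} Consider at most $n$ independent variables $Y_j$, where $Y_j$ is distributed as $c_jw$ with $0\le c_j\le C$. Then
$$\E\varphi\Big(\sum_j(Y_j-\E Y_j)\Big)=\sum_j\Big(\E\varphi(Y_j)-\tfrac12(\E Y_j)^2\Big)+O(\vep^2)+o(1/n).$$
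\end{lemma}
\begin{proof}
(a) Take $f(y)=\varphi(y^2)$ and add the terms $b=a(k)X_{k1}/\sqrt n$ one at a time to the partial sum $v$. The three cross terms in Lemma \ref{lem:taylor} have mean zero. Since $f^{(4)}(0)=12$,
$$r(v,b)=v^2b^2\int_0^1\!\!\int_0^1(1-x)(1-y)f^{(4)}(xv+yb)\,\mathrm dx\,\mathrm dy=v^2b^2\big(3+O(\min(1,|v|+|b|))\big).$$
By Lemma \ref{lem:ui}(a), $\E r=(3+o(1))\E v^2\,\E b^2$. Summing over $k$ gives (a).

(b) The first bound follows from (a) and $\psi(a(k)^2t)\le a(k)^2\psi(t)$. The second then follows from Lemma \ref{lem:es}.

(c) We have $\E|Y|\le\E\psi(Y)+(\E\psi(Y))^{1/2}$ for any $Y$, so $\delta\le C\sqrt\vep$. The first bound in (b) does not depend on the dimension of $a$. Thus we may use it with $n$ replaced by $\lambda=\lceil n^{2/3}\rceil$. Under the tail condition, Lemma \ref{lem:es} gives
$$\E\psi\big(\tfrac n\lambda(a^\top\bS a-1)\big)\le Cn\vep_\lambda/\lambda\to0,$$
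whence $\delta=o(n^{-1/3})$. The last two bounds follow from Rosenthal's inequality and Lemma \ref{lem:es}.

(d) Telescoping as in (a), now with $f=\varphi$, and using (b), we see that the left side is $\sum_j\E\varphi(Y_j-\E Y_j)+O(\vep^2)$. By Taylor's formula,
$$\E\varphi(Y_j-\E Y_j)=\E\varphi(Y_j)-\E Y_j\,\E\varphi'(Y_j)+\tfrac12(\E Y_j)^2(1+o(1)).$$
Finally, $\E\varphi'(Y_j)=\E[Y_j/(1+Y_j)]=\E Y_j+o(1/n)$ by uniform integrability.
\end{proof}

The next lemma shows that the entries of one column act almost additively, whatever $\A$ is.

\begin{lemma}\label{lem:col}
Let $u=\x_1/\sqrt n$ and $f_i(y)=\varphi(y^2/T_i')$ with constants $T_i'\ge c_0$. Then
$$\Phi=\sum_i\Big(f_i(a_i^\top u)-\sum_kf_i(A_{ik}u_k)\Big)\qquad\text{satisfies}\qquad n\Var\Phi\le C\big(\vep\|\bG\|+n\vep^2\big).$$
\end{lemma}
\begin{proof}
Let $v_i=a_i^\top u$, $v_{ik}=v_i-A_{ik}u_k$ and $b_{ik}=A_{ik}u'$, where $u'$ is a copy of $u_1$ independent of $u$. By Lemma \ref{lem:taylor}, the difference $\Phi-\Phi|_{u_k=0}$ has the law of
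$$u'\sum_iA_{ik}f_i'(v_i)+u'\sum_iA_{ik}\big(f_i'(v_{ik})-f_i'(v_i)\big)+\sum_if_i'(b_{ik})v_{ik}+\sum_ir_i(v_{ik},b_{ik}).$$
Call these terms $\Phi_{1k},\dots,\Phi_{4k}$. By Lemma \ref{lem:es} it suffices to bound the sum of their second moments. Lemma \ref{lem:mom}(b) bounds $\E\psi(v_i)^2$ and $\E\psi(v_{ik})^2$ by $C\vep/n$, and $\E\psi(b_{ik})^2\le A_{ik}^2\vep/n$. Since $v_i$ does not depend on $k$,
$$\sum_k\E\Phi_{1k}^2\le\frac{\|\bG\|}n\sum_i\E f_i'(v_i)^2\le\frac{C\vep\|\bG\|}n .$$
Next, $|f_i'(v_{ik})-f_i'(v_i)|\le C|A_{ik}u_k|\min(1,|v_{ik}|+|u_k|)$, and this has $L^2$ norm at most $C|A_{ik}|\sqrt{\vep/n}$. Minkowski's inequality gives $\E\Phi_{2k}^2\le Cd_k^2\vep/n^2$. Given $u'$, the term $\Phi_{3k}$ is a linear form in $u$, so
$$\E\Phi_{3k}^2\le\frac{\|\bG\|}n\sum_i\E f_i'(b_{ik})^2\le\frac{C\|\bG\|d_k\vep}{n^2}.$$
Finally, $\E\Phi_{4k}^2\le C(\vep/n)^2(\sum_i|A_{ik}|)^2\le Cpd_k\vep^2/n^2$ by independence and Minkowski's inequality. Sum over $k$ and use \eqref{eq:d}.
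\end{proof}

Let $\ell(T)=T-1-\varphi(T-1)$, so that $\ell(T)=\log T$ for $T\ge c_0$. Define
\begin{gather*}
F_\A=\sum_i\ell(T_i),\qquad O_\A=\sum_{k\ne l}B_{kl}S_{kl},\qquad G_k(x)=\sum_i\log(1+A_{ik}^2x),\\
W_\A=F_\A-O_\A-\sum_{k,j}G_k(t_{kj}),\qquad \Lambda(s)=n\sum_k\E\min\big(h_k(t)^2/s^2,1\big).
\end{gather*}
The function $\Lambda$ measures the spread of $J_\A$, which can be much smaller than its standard deviation. The main result of this section shows that $W_\A$ is constant on that smaller scale.

\begin{theorem}\label{thm:diag}
We have
\begin{equation}\label{eq:meanW}
\E W_\A=-p+\frac p{2n}-\frac{3D_\A}{2n}+O(n\vep^2)+o(1).
\end{equation}
Let $s=s_n\ge\tau$ and $\sqrt n\,\vep=o(s)$. Then $W_\A-\E W_\A=\op(s)$ in each of the following cases:

\textup{(a)} $\Lambda(s)=O(1)$ and $x^3\P(|\xi|>x)\to0$;

\textup{(b)} $\Lambda(s)=O(1)$ and $\xi$ is regularly varying with index in $(2,4)$;

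\textup{(c)} $\E|\xi|^3<\infty$.
\end{theorem}
\begin{proof}
We can write $W_\A=-p-\sum_i\varphi(T_i-1)+\sum_{i,k,j}\varphi(A_{ik}^2t_{kj})$. Thus \eqref{eq:meanW} follows from parts (a) and (d) of Lemma \ref{lem:mom}.

Let $u=\x_1/\sqrt n$, $T_i'=T_i-w_{i1}$ and $\mathcal E=\{\min_iT_i'\ge c_0\}$. The event $\mathcal E$ is independent of $u$, and on it
$$W_\A-W_\A|_{\x_1=0}=\sum_{k\ne l}\big(\A^\top\diag(1/T_i'-1)\A\big)_{kl}u_ku_l-\Phi+\sum_k\Psi_k .$$
Here $\Phi$ is as in Lemma \ref{lem:col}, and
$$\Psi_k=\sum_i\Big(\log(1+A_{ik}^2u_k^2/T_i')-\log(1+A_{ik}^2u_k^2)\Big).$$
We have $|\ell(T+w)-\ell(T)|\le C\log(1+w)$ for $T,w\ge0$. So off $\mathcal E$ the increment is bounded by a function of $u$ with second moment $O(n^C)$, and $\mathcal E^c$ is negligible.

Let $\E_1$ denote integration over $\x_1$. By Lemma \ref{lem:es} and the exchangeability of the columns,
$$\E\psi\big((W_\A-\E W_\A)/s\big)\le Cn\,\E\psi\big((W_\A-\E_1W_\A)/s\big).$$
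By \eqref{eq:frob} and Lemma \ref{lem:mom}(b), the quadratic form above has second moment at most $C\vep\tr\bG^2/n^2$ on $\mathcal E$. Given the other columns, we apply Lemma \ref{lem:col} to $\Phi$ and Lemma \ref{lem:es} to the independent variables $\Psi_k$. This gives
$$\E\psi\Big(\frac{W_\A-\E W_\A}s\Big)\le C\,\frac{\vep\|\bG\|+n\vep^2}{s^2}+C\,\Xi+o(1),\qquad \Xi=n\sum_k\E[\psi(\Psi_k/s);\mathcal E].$$
The first term tends to zero since $\|\bG\|\le\sqrt n\,s$. It remains to show that $\Xi\to0$.

For $T\ge c_0$, the derivative of $\log(1+x/T)$ with respect to $\log T$ has modulus $x/(T+x)\le C\log(1+x)$. Hence $|\Psi_k|\le C\sum_i|\log T_i'|\log(1+A_{ik}^2u_k^2)$ on $\mathcal E$. By Minkowski's inequality and Lemma \ref{lem:mom},
\begin{equation}\label{eq:Psi}
\E\big[|\Psi_k|^q\mathbf 1_{\mathcal E}\mid u_k\big]^{1/q}\le C\,G_k(u_k^2)\times\begin{cases}\sqrt\vep,&q=2,\\ \delta,&q=1,\\ n^{-1/3},&q=3/2,\text{ in case (c)}.\end{cases}
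\end{equation}

In case (c), fix $K$ and use $q=2$ on $\{|X_{k1}|\le K\}$ and $q=3/2$ otherwise. With $G_k(x)\le d_kx$ and \eqref{eq:d} we get $\Xi\le C\vep K^4+C\E[|\xi|^3;|\xi|>K]$. Let $n\to\infty$ and then $K\to\infty$.

In cases (a) and (b), we use $q=2$ where $|h_k|\le s$ and $q=1$ elsewhere. Since $G_k(t)^2\le2\psi(t)+2h_k(t)^2$,
$$\Xi\le C\vep\Big(\frac{n\vep}{s^2}+\Lambda(s)\Big)+\frac{C\delta}s\,\Xi',\qquad \Xi'=n\sum_k\E\big[G_k(t);|h_k(t)|>s\big].$$
The first term tends to zero. The probabilities $\rho_k=\P(|h_k(t)|>s)$ satisfy $\sum_k\rho_k\le\Lambda(s)/n\le C/n$.

In case (a), the tail bound gives $\E[\xi^2;E]\le C\P(E)^{1/3}$ for every event $E$. By H\"older's inequality and \eqref{eq:d},
$$\Xi'\le C\sum_kd_k\rho_k^{1/3}\le C(n\tau)^{2/3}n^{-1/3}\le Cn^{1/3}s .$$
This suffices because $\delta=o(n^{-1/3})$.

In case (b), let $y=s+2\log n$ and define $x_k$ by $G_k(x_k)=y$. Then $nx_k\ge ny/d_k\ge1$. Concavity of $G_k$ and Karamata's theorem yield
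$$\E[G_k(t);G_k(t)>y]\le\frac y{x_k}\E[t;t>x_k]\le Cy\,\P(G_k(t)>y)\le Cy(\rho_k+n^{-3}).$$
The last step holds because $G_k(t)>y$ forces $|h_k(t)|>s$ or $1+t>n^2$. Hence $\Xi'\le Cy$, and $\delta y/s\le C\sqrt\vep\log n\to0$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Preliminaries}
Let $\mathbf r_k^\top$ be the $k$th row of $\X$, and let $\F_k$ be generated by the first $k$ rows. Let $P_k$ be the orthogonal projection onto $\{\mathbf r_1,\dots,\mathbf r_{k-1}\}^\perp$ and put $Q_k=P_k/\tr P_k$. Then $\tr Q_k=1$ and $\|Q_k\|=\|Q_k\|_F^2=1/\tr P_k\le C/n$. Define
$$V_k=\sum_{j\ne l}Q_{k,jl}X_{kj}X_{kl},\qquad M=\sum_{k=1}^pV_k-O_\A .$$
The $V_k$ are martingale differences, and $\E M^2\le C\tau^2$. The following two propositions need only \eqref{eq:standing}. They are proved in Sections \ref{sec:nullproof} and \ref{sec:indproof}.

\begin{proposition}\label{prop:null}
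There are constants $\nu_n=O(1+n\vep^2)$ with $\log\det\bR=\mu_n+\nu_n+\Op(1+\sqrt n\,\vep)$. If $n\vep^2\to0$, then $\log\det\bR=\mu_n+\sum_kV_k+\op(1)$.
\end{proposition}

\begin{proposition}\label{prop:ind}
Let $g_k=g_{k,n}$ be measurable complex functions of modulus one. Put $\chi_k=\E g_k(\xi)$ and suppose that $n\sum_k(1-|\chi_k|^2)=O(1)$. Then, for every real $\theta$,
$$\E\Big[e^{\mathrm i\theta M/\tau}\prod_{k,j}g_k(X_{kj})\Big]-e^{-\theta^2\sigma_\A^2/(2\tau^2)}\prod_k\chi_k^n\to0 .$$
\end{proposition}

Condition \eqref{eq:dep} enters only through the next lemma.

\begin{lemma}\label{lem:lower}
If $\xi$ is regularly varying with index in $(2,4)$ and \eqref{eq:dep} holds, then $\liminf_n\Lambda(1)/(n\vep)>0$.
\end{lemma}
\begin{proof}
By \eqref{eq:dep} and $\sum_kd_k=p$, there is $\eta>0$ such that, for large $n$, at least $\eta p$ columns satisfy $\max_iA_{ik}^2\le1-\eta$ and $d_k\le1/\eta$. For such a column,
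$$h_k(x)=(1-d_k)x-\tfrac12\Big(1-\sum_iA_{ik}^4\Big)x^2+O(x^3/\eta).$$
Since $\sum_iA_{ik}^4\le(1-\eta)d_k$, one of the two coefficients has modulus at least $\eta/4$. So for a small $x_0=x_0(\eta)$, we have $\max(|h_k(x_0)|,|h_k(2x_0)|)\ge c(\eta)>0$. As $|h_k'|\le1+1/\eta$, it follows that $|h_k|\ge c(\eta)/2$ on one of two fixed intervals. By regular variation, $t$ lies in each of them with probability of order $\pi_n\asymp\vep/n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
On the event $\mathcal G=\{\lambda_{\min}(\bS)\ge c_0\}$ we have $\log\det\bR_\A=\log\det\bG+\log\det\bS-F_\A$. Subtracting the same identity for $\I$ gives
\begin{equation}\label{eq:id}
L_\A=\log\det\bR-\mu_n+F_\I-F_\A=\log\det\bR-\mu_n-O_\A+J_\A+W_\I-W_\A .
\end{equation}
In case (i) let $b_n=0$. In case (ii) let $b_n=\nu_n+\E W_\I-\E W_\A-3D_\A/(2n)$, which is $O(1+n\vep^2)$ by \eqref{eq:meanW}. Put $L^\circ=L_\A-b_n-3D_\A/(2n)$. We claim that
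\begin{equation}\label{eq:claim}
s\ge\tau\ \text{ and }\ \Lambda(s)=O(1)\qquad\Longrightarrow\qquad L^\circ=M+J_\A+\op(s).
\end{equation}
In case (i) this follows from Proposition \ref{prop:null} and from Theorem \ref{thm:diag}, applied to $\A$ and to $\I$. In case (ii), Lemma \ref{lem:lower} and $\Lambda(s)\ge\Lambda(1)/s^2$ give $n\vep=O(s^2)$. Since $n\vep\to\infty$ and $\vep\to0$, we get $1+\sqrt n\,\vep=o(s)$. The same two results and $\sum_kV_k=\Op(1)$ now yield \eqref{eq:claim}. If $\alpha>8/3$, then $n\vep^3\to0$, so $b_n=o(s)$ and \eqref{eq:claim} also holds with $b_n=0$.

We must deduce that $d_K(L^\circ,\sigma_\A\mathcal N+J_\A)\to0$. Let $\mathcal Q(Y,s)=\sup_x\P(x\le Y\le x+s)$, and let $t'=\xi'^2/n$ be an independent copy of $t$. By Lemma \ref{lem:esseen}(a),
\begin{equation}\label{eq:conc}
\mathcal Q(J_\A,s)\le C\widetilde\Lambda(s)^{-1/2},\qquad \widetilde\Lambda(s)=n\sum_k\E\min\big((h_k(t)-h_k(t'))^2/s^2,1\big).
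\end{equation}
Passing to subsequences, we may assume that $\Lambda(\tau)$ either tends to infinity or is bounded, and that the bounded sequence $\sigma_\A/\tau$ converges.

\emph{Case 1: $\Lambda(\tau)\to\infty$.} Fix a large $K$. By continuity, for large $n$ there is $s\ge\tau$ with $\Lambda(s)=K$. With probability at least $3/4$ we have $|\xi'|\le2$, and then $|h_k(t')|\le4(1+d_k)/n$. Together with \eqref{eq:d} this gives $\widetilde\Lambda(s)\ge3K/8-C$, so $\mathcal Q(J_\A,s)\le CK^{-1/2}$. By \eqref{eq:claim} and Chebyshev's inequality, each of $L^\circ$ and $\sigma_\A\mathcal N+J_\A$ differs from $J_\A$ by more than $K^{1/6}s$ with probability at most $CK^{-1/3}+o(1)$. Both are therefore within Kolmogorov distance $CK^{-1/3}+o(1)$ of $J_\A$. Let $K\to\infty$.

\emph{Case 2: $\Lambda(\tau)=O(1)$.} We first show that
\begin{equation}\label{eq:anti}
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\mathcal Q(\sigma_\A\mathcal N+J_\A,\eta\tau)=0 .
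\end{equation}
This is clear if $\lim\sigma_\A/\tau>0$. Otherwise $\sum_k(d_k-1)^2\sim n\tau^2$. As $\xi^2$ is not constant, the event $\{|\xi|,|\xi'|\le K,\ |\xi^2-\xi'^2|\ge1/K\}$ has positive probability for some $K$. On this event
$$h_k(t)-h_k(t')=(t-t')\big(1-d_k+O((1+d_k)/n)\big),$$
which is $O(\tau/\sqrt n)$ by \eqref{eq:d}. Thus $\liminf_n\widetilde\Lambda(\eta\tau)\ge c\eta^{-2}$, and \eqref{eq:anti} follows from \eqref{eq:conc}.

Now apply Proposition \ref{prop:ind} with $g_k(x)=\exp(\mathrm i\theta h_k(x^2/n)/\tau)$. This is allowed because $n\sum_k(1-|\chi_k|^2)\le C(1+\theta^2)\Lambda(\tau)$. So the difference of the characteristic functions of $(M+J_\A)/\tau$ and $(\sigma_\A\mathcal N+J_\A)/\tau$ tends to zero pointwise. Its modulus is at most $|\theta|(\E|M|+\sigma_\A)/\tau\le C|\theta|$. Lemma \ref{lem:esseen}(b), dominated convergence and \eqref{eq:anti} give $d_K(M+J_\A,\sigma_\A\mathcal N+J_\A)\to0$. By \eqref{eq:claim} with $s=\tau$, and by \eqref{eq:anti} again, we may replace $M+J_\A$ with $L^\circ$. \qed

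\subsection{Proof of Proposition \ref{prop:null}}\label{sec:nullproof}
\emph{Step 1: the diagonal of $Q_k$.} Let $\omega_k=n\sum_j(Q_{k,jj}-1/n)^2$. We show that
\begin{equation}\label{eq:omega}
\E\omega_k\le C\vep .
\end{equation}
By exchangeability, $\E\omega_k=n^2\Var Q_{k,11}\le C\Var P_{k,11}+O(e^{-cn})$. Let $u$ consist of the first $k-1$ entries of $\x_1/\sqrt n$. Let $H$ be the inverse of the leading $(k-1)\times(k-1)$ block of $\bS-\x_1\x_1^\top/n$. Outside an exponentially unlikely event that is independent of $\x_1$, we have $\|H\|\le1/c_0$ and $P_{k,11}=(1+u^\top Hu)^{-1}$.

Setting $u_l=0$ changes $P_{k,11}$ by at most $\min(1,Cu_l^2)+2|u_l\sum_{i\ne l}H_{li}u_i|$. By Lemma \ref{lem:es}, the variance of $P_{k,11}$ over $\x_1$ is at most $C(\vep+1/n)$. Setting another column to zero adds to $H$ a positive semidefinite matrix of rank at most one and norm at most $1/c_0$, again outside an exponentially unlikely event. This changes $\E_1P_{k,11}$ by at most $C/n$. Hence $\Var(\E_1P_{k,11})\le C/n$, and \eqref{eq:omega} follows.

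\emph{Step 2: one perpendicular.} Put $\bar S_k=\max(S_{kk},c_0)$ and
$$U_k=\sum_j(Q_{k,jj}-1/n)X_{kj}^2,\qquad Z_k=(U_k+V_k)/\bar S_k .$$
On $\mathcal G$ we have $S_{kk}(1+Z_k)=\mathbf r_k^\top Q_k\mathbf r_k\ge c_0$. The method of perpendiculars gives
\begin{equation}\label{eq:perp}
\log\det\bR=\sum_{k=1}^p\log\frac{n-k+1}n+\sum_{k=1}^p\log(1+Z_k).
\end{equation}
By Stirling's formula, the first sum is $\mu_n+\sigma_0^2/2+o(1)$.

Write $U_k/\bar S_k=\sum_j(nQ_{k,jj}-1)z_j$ with $z_j=t_{kj}/\bar S_k$. Given $\F_{k-1}$ and the unordered entries of $\mathbf r_k$, this is a linear permutation statistic. It has mean zero and variance at most $2\omega_k\sum_jz_j^2$, and $\sum_jz_j^2\le\min(1,C\sum_j\psi(t_{kj}))$. Moreover $\E\log_+^2S_{kk}\le C\vep$ and $\E V_k^2\le C/n$. As $\omega_k$ is independent of $\mathbf r_k$, \eqref{eq:omega} yields
\begin{equation}\label{eq:Z2}
\E(U_k/\bar S_k)^2\le C\vep^2,\qquad \E\big[Z_k^2(1+\log_+^2S_{kk})\big]\le C(\vep^2+1/n).
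\end{equation}
Further, $\E[Z_k\mid\F_{k-1}]=\E[X_{k1}X_{k2}/\bar S_k]\sum_{j\ne l}Q_{k,jl}$, and the last sum is bounded. Since $\E\xi=0$, we may replace $1/\bar S_k$ here by its mixed second difference in $(t_{k1},t_{k2})$ at the origin. If $\sum_{j\ge3}t_{kj}\ge c_0$, this difference is at most $C\min(t_{k1},1)\min(t_{k2},1)$ in modulus. Therefore
\begin{equation}\label{eq:Z1}
\big|\E[Z_k\mid\F_{k-1}]\big|\le C\big(\E[|\xi|\min(t,1)]\big)^2+O(e^{-cn})\le C\vep/n .
\end{equation}

\emph{Step 3: the first assertion.} On $\mathcal G$ we have $1+Z_k\ge c_0/S_{kk}$. Treating $Z_k\ge-1/2$ and $Z_k<-1/2$ separately, we find
\begin{equation}\label{eq:logZ}
\log^2(1+Z_k)+|\log(1+Z_k)-Z_k|\le CZ_k^2(1+\log_+^2S_{kk}).
\end{equation}
By \eqref{eq:perp}--\eqref{eq:logZ}, $\log\det\bR=\mu_n+\Op(1+n\vep^2)$. Let $Y=\max(\log\det\bR,-n^2)\in[-n^2,0]$, with $Y=-n^2$ if $\bR$ is undefined. Then $\P(Y\neq\log\det\bR)\to0$.

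Define $Y'$ in the same way from $\log\det\bR'+\log\frac{n-p+1}n$, where $\bR'$ omits the last variable. Then $|Y-Y'|\le|\log(1+Z_p)|$ on $\mathcal G$. The rows are exchangeable, so Lemma \ref{lem:es}, \eqref{eq:Z2} and \eqref{eq:logZ} give $\Var Y\le C(1+n\vep^2)$. The first assertion follows with $\nu_n=\E Y-\mu_n$.

\emph{Step 4: the second assertion.} By Lemma \ref{lem:ui}(a), the variables $nV_k^2$ are uniformly integrable. Also $\E[V_k^2\mid\F_{k-1}]=2(1/\tr P_k-1/n-\omega_k/n)$. So \eqref{eq:omega} gives, with no condition on $\vep$,
\begin{equation}\label{eq:qv}
\sum_k\E[V_k^2\mid\F_{k-1}]=\sigma_0^2+\op(1).
\end{equation}
By Lemma \ref{lem:ui}(c), $\sum_kV_k^2=\sigma_0^2+\op(1)$ and $\max_k|V_k|\cip0$.

Now let $n\vep^2\to0$. Since $1/\bar S_k$ is bounded and tends to one in probability, uniform integrability and \eqref{eq:Z2} show that $\sum_k\E(Z_k-V_k)^2\to0$. With \eqref{eq:Z1} we get $\sum_k(Z_k-V_k)\cip0$. Taylor's formula now gives $\sum_k\log(1+Z_k)=\sum_kV_k-\sigma_0^2/2+\op(1)$. Insert this in \eqref{eq:perp}. \qed

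\subsection{Proof of Proposition \ref{prop:ind}}\label{sec:indproof}
Reveal the entries of $\X$ one at a time, row after row. Then $M/\tau=\sum_{k,j}\eta_{kj}X_{kj}$ with the predictable coefficients
$$\eta_{kj}=\frac{\eta'_{kj}-\eta''_{kj}}\tau,\qquad \eta'_{kj}=2\sum_{l<j}Q_{k,jl}X_{kl},\qquad \eta''_{kj}=\frac2n\sum_{l<k}B_{kl}X_{lj}.$$
By assumption, $\E|g_k(\xi)-\chi_k|^2=1-|\chi_k|^2\le C/n$ and $\prod_k|\chi_k|^n\ge c$ for large $n$. The numbers $\zeta_k=\E[\xi(g_k(\xi)/\chi_k-1)]$ satisfy $\sum_k|\zeta_k|^2\le C/n$. We claim that
\begin{equation}\label{eq:eta}
\max_{k,j}|\eta_{kj}|\cip0,\qquad \sum_{k,j}\eta_{kj}^2-\frac{\sigma_\A^2}{\tau^2}\cip0,\qquad \sum_{k,j}\zeta_k\eta_{kj}\cip0 .
\end{equation}

Given $\F_{k-1}$, the variable $n\sum_j(\eta_{kj}')^2$ is a combination of squares of normalized linear forms, with nonnegative weights of bounded sum. The variables $n\tau^{-2}\sum_k(\eta_{kj}'')^2$, which are i.i.d.\ in $j$, are also such combinations. Both families are thus uniformly integrable. Lemma \ref{lem:ui}(c) and \eqref{eq:qv} give the first claim, together with
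$$\sum_{k,j}(\eta_{kj}')^2=\sigma_0^2+\op(1),\qquad \sum_{k,j}(\eta_{kj}'')^2=\frac2n\sum_{k\ne l}B_{kl}^2+\op(\tau^2).$$
If the $z_{kj}$ are $\F_{k-1}$-measurable, then the sums $\sum_jz_{kj}\eta'_{kj}$ are martingale differences in $k$, and
$$\E\Big|\sum_{k,j}z_{kj}\eta'_{kj}\Big|^2\le4\sum_k\E\Big[\|Q_k\|_F^2\sum_j|z_{kj}|^2\Big]\le\frac Cn\sum_{k,j}\E|z_{kj}|^2 .$$
The choice $z_{kj}=\eta''_{kj}$ removes the cross term and proves the second claim. The third follows from the choice $z_{kj}=\zeta_k$ and from $\E|\sum_{k,j}\zeta_k\eta''_{kj}|^2\le\frac4n\|\B\|_F^2\sum_k|\zeta_k|^2\le C\tau^2/n$.

We have $\max_k\E[\xi^2|g_k(\xi)/\chi_k-1|]\to0$. Hence, as $y\to0$ and $n\to\infty$, uniformly in $k$,
$$\phi_k(y):=\E[e^{\mathrm iy\xi}g_k(\xi)]=\chi_k\big(1+\mathrm iy\zeta_k-y^2/2+o(y^2)\big).$$
Put $\Pi=\prod_{k,j}\phi_k(\theta\eta_{kj})$ and $\Pi_0=e^{-\theta^2\sigma_\A^2/(2\tau^2)}\prod_k\chi_k^n$. By \eqref{eq:eta}, $\Pi-\Pi_0\cip0$. Also $|\Pi_0|\ge2c_1$ for some $c_1>0$.

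The partial products of $e^{\mathrm i\theta\eta_{kj}X_{kj}}g_k(X_{kj})/\phi_k(\theta\eta_{kj})$ form a martingale if we stop just before the modulus of the partial product of the denominators falls below $c_1$. This is a stopping time, since the denominators are predictable. The terminal value $Y$ satisfies $\E Y=1$ and $|Y|\le1/c_1$. As $|\phi_k|\le1$, no stopping occurs on $\{|\Pi|\ge c_1\}$, an event whose probability tends to one. On it, $e^{\mathrm i\theta M/\tau}\prod_{k,j}g_k(X_{kj})=Y\Pi$. By bounded convergence, the expectation of the left side is $\Pi_0\E Y+o(1)=\Pi_0+o(1)$. \qed

\subsection{Proof of the corollaries}
\begin{proof}[Proof of Corollary \ref{cor:short}]
The $k$th row of $\B$ is $\sum_iA_{ik}a_i^\top$, which has bounded length. So $\sigma_\A=O(1)$. Moreover $|h_k'(x)|\le C\min(1,x^{-1/2})$ and $|h_k(x)|\le C\min(x,\sqrt x)$. Karamata's theorem and Scheff\'e's lemma give
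$$\int_0^\infty\min(x,1)\,\big|\P(t>x)/\pi_n-x^{-\alpha/2}\big|\,\mathrm dx\to0 .$$
We have $\E h_k(t)^2=\int_0^\infty2h_k(x)h_k'(x)\P(t>x)\,\mathrm dx$ and $\E h_k(t)=O(1/n)$. Thus $\Var J_\A=v_n^2+o(n^2\pi_n)$, and $v_n^2\asymp n^2\pi_n\to\infty$ by Lemma \ref{lem:lower}. For $2<q<\alpha$, Karamata's theorem gives $n\sum_k\E|h_k(t)|^q\le Cn^2\pi_n=o(v_n^q)$. Apply Lyapunov's CLT and Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equi}]
Here $\A=\sqrt{1-\rho}\,\I+\beta\mathbf 1\mathbf 1^\top$ with $\rho_n=(p-1)\beta^2\to\rho$. So \eqref{eq:dep} holds, and
$$h_k(x)=-\rho_nx+\log\frac{1+x}{1+A_{kk}^2x}+(p-1)\varphi(\beta^2x).$$
The second term is $O(\min(x,1))$, so its contribution to $J_\A$ has standard deviation at most $n^{1-\alpha/4+o(1)}$. The contribution of the third has $L^1$ norm at most $Cn^3\P(|\xi|>n)=n^{3-\alpha+o(1)}$. For $2<\alpha<4$, both are of smaller order than $q_{np}/n=n^{4/\alpha-1+o(1)}$. Hence $(J_\A-\E J_\A)/(q_{np}/n)\cid-\rho\mathcal S$. Finally $\sigma_\A^2\sim2\rho^2\gamma^2n$, and $4/\alpha-1>1/2$ exactly when $\alpha<8/3$.
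\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
We have $\sigma_\A\asymp1$. Let $\lambda_n=n\pi_nD_\A$, so that $D_\A/n=o(\lambda_n)$. Put $D_k=1-\sum_iA_{ik}^4\in[0,1]$. Since $d_k=1$,
$$-h_k'(x)=\sum_i\frac{A_{ik}^2(1-A_{ik}^2)\,x}{(1+A_{ik}^2x)(1+x)},\qquad\text{hence}\qquad cD_k\mathbf 1\{x>1\}\le-h_k(x)\le D_k\psi(x).$$
Thus $\E|J_\A|\le C\lambda_n$, which proves sufficiency. Also $J_\A\le-cY$, where $Y=\sum_{k,j}D_k\mathbf 1\{t_{kj}>1\}$ has mean $\lambda_n$ and variance at most $\lambda_n$. If $\lambda_n\to\infty$, it follows that $L_\A\cip-\infty$. If $\lambda_n\to\lambda\in(0,\infty)$ along a subsequence, then $\P(Y\ge\lambda/2)$ stays bounded away from zero by the Paley--Zygmund inequality. So $\liminf\P(L_\A\le0)>1/2$ along it. This proves necessity.

Now let $\A=\bG^{1/2}$ with $\|\bG\|\le C$. Then $A_{kk}\ge\|\bG\|^{-1/2}$ and $A_{kk}^2(1-A_{kk}^2)\le D_k\le1-A_{kk}^4$. Therefore $D_\A\asymp2\sum_k(1-A_{kk})=\|\A-\I\|_F^2\asymp\tr(\bG-\I)^2$.
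\end{proof}

\section{Proof of the corrected logarithmic law}\label{sec:pivot}

We prove Theorem \ref{thm:pivot}. Throughout, $\E|\xi|^3<\infty$ and $\A$ is balanced, so $\vep=o(n^{-1/2})$ and $\sigma_\A\asymp\tau$. For a block $I$ put $\bS^\circ=m^{-1}\sum_{l\notin I}\x_l\x_l^\top$ and $T_i^\circ=a_i^\top\bS^\circ a_i$. Since $\lim p/m\in(0,1)$, the earlier estimates apply to $\bS^\circ$. We work on the event $\{\lambda_{\min}(\bS^\circ)\ge c_0\}$, and expectations of expressions that contain inverses are restricted to it.

\subsection{The ideal correction}
Let $\Phi_j$ be the variable of Lemma \ref{lem:col} for column $j$, with all $T_i'=1$. Then
$$F_\A+\sum_{i,j}\varphi(w_{ij})-\tr(\B\bS)=W_\A+\sum_j\Phi_j .$$
By \eqref{eq:meanW} and Lemma \ref{lem:mom}(a), the right side has mean $-p+p/(2n)+o(1)$. By Theorem \ref{thm:diag}(c) and Lemma \ref{lem:col}, it is within $\op(\tau)$ of its mean. The same holds for $\I$, and $\tr\bS-\tr(\B\bS)=-O_\A$ because $\A$ is balanced. So \eqref{eq:id} and Proposition \ref{prop:null} give
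\begin{equation}\label{eq:ideal}
L_\A+\sum_{k,j}\varphi(t_{kj})-\sum_{i,j}\varphi(w_{ij})=M+\op(\tau).
\end{equation}
We now replace the two sums by observable ones, block by block.

\subsection{The coordinate terms}
We have $\hat w_{ij}=w_{ij}/T_i^\circ$ for $j\in I$. We claim that
\begin{equation}\label{eq:coord}
\sum_{j\in I}\sum_i\big(\varphi(w_{ij}/T_i^\circ)-\varphi(w_{ij})\big)=\op(\tau).
\end{equation}
For $T\ge c_0$, the first two derivatives of $T\mapsto\varphi(w/T)$ are $O(\psi(w))$. Hence
$$\Big|\varphi(w/T)-\varphi(w)+\frac{w^2}{1+w}(T-1)\Big|\le C\psi(w)\psi(T-1).$$
By independence and Lemma \ref{lem:mom}(b), these errors sum to $\Op(n\vep^2)$. Up to sign, what remains is $\tr(H(\bS^\circ-\I))$, where
$$H=\A^\top\diag(z_i)\A,\qquad z_i=\sum_{j\in I}\frac{w_{ij}^2}{1+w_{ij}}.$$
The matrix $H$ is independent of $\bS^\circ$. Lemmas \ref{lem:mom} and \ref{lem:es} give $\E z_i\le C\vep$ and $\|z_i\|_{3/2}\le Cn^{-1/3}$. So $\|H_{kk}\|_{3/2}\le Cn^{-1/3}$ and $\max_iz_i=\Op(n^{1/3})$. By Lemmas \ref{lem:es} and \ref{lem:ui}(b),
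$$\E\Big|\sum_kH_{kk}(S^\circ_{kk}-1)\Big|^{3/2}\le Cp\cdot n^{-1/2}\cdot o(n^{-1/2})\to0 .$$
By \eqref{eq:frob}, the conditional variance of $\sum_{k\ne l}H_{kl}S_{kl}^\circ$ given $H$ is at most
$$\frac2m\max_iz_i\sum_{i,l}z_i\Gamma_{il}^2=\Op(n^{1/3}\vep\tau^2)=\op(\tau^2).$$
This proves \eqref{eq:coord}.

\subsection{The leverage terms}
Let $\Omega=(1-p/m)(\bS^\circ)^{-1}$ and $\beta=(\tr\Omega-p)/n$. Then $\hat u_j=(\x_j^\top\Omega\x_j-p)/n$ does not depend on $\A$. We first show that
\begin{equation}\label{eq:Om}
\E\Big|\Omega_{kk}-\frac1{S_{kk}^\circ}\Big|\le\frac C{\sqrt n},\qquad \beta=\op(n^{-1/2}),\qquad
\frac1n\Big(\tr\Omega^2-\frac32\sum_k\Omega_{kk}^2\Big)=\frac{p^2}{n(m-p)}-\frac p{2n}+\op(1).
\end{equation}

By symmetry take $k=p$, and use the notation of Section \ref{sec:nullproof} for the sample outside $I$. Then $\Omega_{pp}=(1+O(1/n))/z$, where $z=\mathbf r_p^\top Q_p\mathbf r_p=S^\circ_{pp}(1+Z_p)\ge c_0$. So the first bound follows from \eqref{eq:Z2}.

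Next, $\E z=1$, and $\E\psi(z-1)\le C\vep$ by Lemma \ref{lem:es} and $\E V_p^2\le C/n$. As $|1/z-1+(z-1)|\le C\psi(z-1)$, we get $\E\beta=O(\vep)$. To bound the fluctuations of $\beta$, let $\vartheta=\sum_i1/\max(\lambda_i(\bS^\circ),c_0)$. Let $v=\x_l/\sqrt m$ for some $l\notin I$, and $H=(\bS^\circ-vv^\top)^{-1}$. Outside an exponentially unlikely event, setting $v=0$ changes $\vartheta$ by $v^\top H^2v/(1+v^\top Hv)\le1/c_0$. By Lemma \ref{lem:ui}, both quadratic forms are within $\op(1)$ of their conditional means given $H$. The change is thus within $o(1)$, in $L^2$, of a variable that does not depend on $v$. Lemma \ref{lem:es} gives $\Var\vartheta=o(n)$, and the second claim follows.

The first bound implies $\sum_k\Omega_{kk}^2=p+\op(n)$. The Mar\v cenko--Pastur theorem \cite[Chapter 3]{BS} gives $p^{-1}\tr(\bS^\circ)^{-2}=(1-p/m)^{-3}+\op(1)$. This proves the third claim.

Now condition on $\bS^\circ$. We may treat $\Omega$ as deterministic, with $\|\Omega\|\le C$ and $\beta=o(n^{-1/2})$. Write $\hat u_j=Y_j+\widetilde V_j+\beta$, where
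$$Y_j=\sum_k\Omega_{kk}(t_{kj}-1/n),\qquad \widetilde V_j=\frac1n\sum_{k\ne l}\Omega_{kl}X_{kj}X_{lj}.$$
These pairs are i.i.d.\ in $j\in I$ and tend to zero in probability, and $n(\widetilde V_j+\beta)^2$ is uniformly integrable. Taylor's formula gives
$$\varphi(\hat u_j)=\varphi(Y_j)+\varphi'(Y_j)(\widetilde V_j+\beta)+\tfrac12\widetilde V_j^2+r_j,\qquad \E|r_j|=o(1/n).$$
We sum the three main terms over $j\in I$.

For the third term, Lemma \ref{lem:ui}(c) gives $\frac12\sum_j\widetilde V_j^2=|I|n^{-2}\sum_{k\ne l}\Omega_{kl}^2+\op(1)$.

The second term has second moment $o(1/n)$, by uniform integrability. Its mean is also $o(1/n)$. Indeed, $|\varphi'(x)-x|\le C\psi(x)$ gives $|\beta\,\E\varphi'(Y_j)|\le C|\beta|\vep$. For $k\ne l$, a mixed second difference as in \eqref{eq:Z1} gives $|\E[X_{kj}X_{lj}\varphi'(Y_j)]|\le C(\E[|\xi|t])^2\le Cn^{-2}$, while $\sum_{k,l}|\Omega_{kl}|\le Cn^{3/2}$. So the second terms sum to $\op(1)$.

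For the first term consider $\Theta=\sum_{j\in I}\big(\varphi(Y_j)-\sum_k\varphi(\Omega_{kk}t_{kj})\big)$. By Lemma \ref{lem:mom}(d), its mean is $-\frac12|I|n^{-2}\sum_k\Omega_{kk}^2+o(1)$. Setting $X_{kj}=0$ changes $\Theta$ by at most $Ct_{kj}|Y_j-\Omega_{kk}t_{kj}|$, a product of independent factors. By Lemma \ref{lem:ui}(b), its moment of order $3/2$ is $n^{-3/2}\,o(n^{-1/2})$. Lemma \ref{lem:es} gives $\Theta-\E\Theta\cip0$. Altogether,
$$\sum_{j\in I}\varphi(\hat u_j)=\sum_{j\in I}\sum_k\varphi(\Omega_{kk}t_{kj})+\frac{|I|}{n^2}\Big(\tr\Omega^2-\frac32\sum_k\Omega_{kk}^2\Big)+\op(1).$$

We have $|\varphi(\Omega_{kk}t_{kj})-\varphi(t_{kj}/S_{kk}^\circ)|\le C\psi(t_{kj})|\Omega_{kk}-1/S^\circ_{kk}|$. By \eqref{eq:Om}, these errors sum to $\Op(\sqrt n\,\vep)$. We then use \eqref{eq:coord} for $\A=\I$ and sum over the blocks to obtain
\begin{equation}\label{eq:lev}
\sum_j\varphi(\hat u_j)=\sum_{k,j}\varphi(t_{kj})+\frac{p^2}{n(n-n/\kappa-p)}-\frac p{2n}+\op(1).
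\end{equation}

\subsection{Conclusion}
By \eqref{eq:ideal}, \eqref{eq:coord} and \eqref{eq:lev}, $\hat\theta_n-\log\det\bG=M+\op(\tau)$. Proposition \ref{prop:ind} with $g_k\equiv1$, used along subsequences on which $\sigma_\A/\tau$ converges, gives $M/\sigma_\A\cid N(0,1)$.

It remains to show that $\hat\sigma_n/\sigma_\A\cip1$. We have $\hat v=\tr(H\bS'H\bS'')$, where $H=\A^\top\diag(1/T_i^\circ)\A$ and $\bS',\bS''$ are the averages of $\x_l\x_l^\top$ over the two halves of $I$. These three matrices are independent. For every deterministic positive semidefinite $K$, Lemma \ref{lem:mom}(c) and the spectral decomposition give $\E|\tr(K\bS')-\tr K|\le C\sqrt\vep\tr K$, and likewise for $\bS''$. Using this twice, conditionally, we get $\hat v=(1+\op(1))\|H\|_F^2$. By \eqref{eq:frob}, $\E\|H-\B\|_F^2\le C\vep\tr\bG^2$. Hence $\hat v=(1+\op(1))\tr\bG^2$, and so $\hat\sigma_n^2=\sigma_\A^2+\op(\tau^2)$. \qed

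\appendix
\section{Additional technical lemmas}

The first lemma is a form of the Efron--Stein and von Bahr--Esseen inequalities \cite{ES,vBE}.

\begin{lemma}\label{lem:es}
Let $f$ be one of $x^2$, $|x|^{3/2}$ and $\psi(x)$. Martingale differences $Y_e$ satisfy $\E f(\sum_eY_e)\le C\sum_e\E f(Y_e)$. If $F$ and $F^{(e)}$ are integrable functions of finitely many independent random elements, and $F^{(e)}$ does not depend on the $e$th one, then $\E f(F-\E F)\le C\sum_e\E f(F-F^{(e)})$.
\end{lemma}
\begin{proof}
Replace $\psi$ by the comparable convex function $\int_0^{|x|}\min(y,1)\,\mathrm dy$. In all three cases $f(x+y)\le f(x)+f'(x)y+Cf(y)$, and the first claim follows by induction. Let $\E_e$ integrate out the $e$th element. The Doob differences of $F$ are conditional expectations of $(F-F^{(e)})-\E_e(F-F^{(e)})$. So the second claim follows from Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:ui}
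Let $\xi_1,\xi_2,\dots$ be i.i.d.\ copies of $\xi$.

\textup{(a)} The squares of all forms $\sum_kc_k\xi_k$ with $\sum c_k^2\le1$ and $\sum_{k\ne l}c_{kl}\xi_k\xi_l$ with $\sum c_{kl}^2\le1$ are uniformly integrable.

\textup{(b)} If $q\in\{1,3/2\}$ and $\E|\xi|^{2q}<\infty$, then $\E|\sum_{j\le n}c_j(\xi_j^2-1)|^q=o(n)$ uniformly in $|c_j|\le1$.

\textup{(c)} Let $(Y_{nk})_{k\le n}$ be adapted to $(\F_{nk})_k$, and let the $nY_{nk}$ be uniformly integrable. Then $\max_k|Y_{nk}|\cip0$ and $\sum_k(Y_{nk}-\E[Y_{nk}\mid\F_{n,k-1}])\cip0$.
\end{lemma}
\begin{proof}
For (a), split $\xi$ into a bounded centered part and a centered part that is small in $L^2$. The forms in the bounded parts have bounded fourth moments, and the remainders are uniformly small in $L^2$. For (b) and (c), truncate $\xi_j^2$, respectively $nY_{nk}$, at a fixed level. Bound the truncated sum by its variance, and the rest by Lemma \ref{lem:es} or the triangle inequality. The claim on the maximum is a union bound.
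\end{proof}

\begin{lemma}[Tikhomirov \cite{Tik}]\label{lem:tik}
Let $\lambda>1$ and let $\xi$ be non-degenerate. There are $u,v,N_0>0$ with the following property. For $N\ge\max(N_0,\lambda p)$, the smallest singular value of an $N\times p$ matrix of i.i.d.\ copies of $\xi$ exceeds $u\sqrt N$ with probability at least $1-e^{-vN}$.
\end{lemma}

\begin{lemma}[Esseen's inequalities; {\cite[Chapters 2 and 5]{Petrov}}]\label{lem:esseen}
There is an absolute constant $C$ such that the following hold for all $s,K>0$.

\textup{(a)} For independent $Y_e$ with independent copies $Y_e'$,
$$\mathcal Q\Big(\sum_eY_e,s\Big)\le C\Big(\sum_e\E\min\big((Y_e-Y_e')^2/s^2,1\big)\Big)^{-1/2}.$$

\textup{(b)} For any random variables $Y$ and $Y'$,
$$d_K(Y,Y')\le C\int_{-K}^K\frac{|\E e^{\mathrm i\theta Y}-\E e^{\mathrm i\theta Y'}|}{|\theta|}\,\mathrm d\theta+C\,\mathcal Q(Y',1/K).$$
\end{lemma}

\end{document}
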